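\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=brown]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{parsep=-0.3ex,label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\title{The de Rham--Wu Decomposition and Berger's Classification\\ for H\"older Metrics}
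\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric with $C^{0,\alpha}$ coefficients has in general neither parallel transport nor curvature, but for $\alpha>\frac12$ one can still require a tensor to be parallel in the sense of distributions. We prove that a nondegenerate parallel subbundle splits such a metric, in any signature, as a local product in a $C^{1,\alpha}$ chart. For Riemannian metrics we deduce the global de Rham theorem and Berger's classification. We also show that distributional Killing fields have unique flows, and that these consist of isometries. The regularity of the chart is optimal, and the equation for parallel subbundles is no longer stable under limits at $\alpha=\frac12$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper a \textbf{metric} on a manifold $M$ is a nondegenerate symmetric $2$-tensor $g$ of any signature. We call it Riemannian when it is positive definite. A subbundle $\V\le TM$ is \textbf{nondegenerate} if $TM=\V\oplus\V^\perp$. It is then \textbf{parallel} if the orthogonal projection $P$ onto $\V$ satisfies $\nabla P=0$, where $\nabla$ is the Levi-Civita connection. Holonomy theory begins with the fact that parallel subbundles come from products.

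\begin{prop}[de Rham \cite{deRham}, Wu \cite{Wu}]\label{Prop::Smooth}
Let $g$ be a smooth metric and let $\V$ be a smooth nondegenerate parallel subbundle. Near every point there are smooth coordinates $(u,v)$ in which $g=g_1(u)+g_2(v)$ and $\V=\ker dv$.
\end{prop}

The usual proof first applies the Frobenius theorem to $\V$ and $\V^\perp$. If $g$ is only H\"older continuous then so is $\V$, and this step is not available. For instance, the line field spanned by $\partial_x+|y|^\alpha\partial_y$ is involutive, yet its integral curves branch when $\alpha<1$. We show that Proposition \ref{Prop::Smooth}, and the classification built on it, hold nevertheless for every H\"older exponent above $\frac12$.

\subsection{The main results}

Fix $\frac12<\alpha<1$. Let $M$ be a smooth $n$-manifold. All H\"older conditions are local unless a norm is displayed. For $f,w\in C^{0,\alpha}$ the product $f\,\partial_iw$ is a well-defined distribution, as we recall in Section \ref{Sec::Prod}. This gives a meaning to the following definition.

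\begin{defn}
Let $g$ be a $C^{0,\alpha}$ metric and let $\V$ be a nondegenerate $C^{0,\alpha}$ subbundle, with orthogonal projection $P$. We say that $\V$ is \textbf{parallel in the sense of distributions} if in every chart
\begin{equation}\label{Eqn::Parallel}
\partial_kP^i_j+\sum_l\big(\Gamma^i_{kl}P^l_j-\Gamma^l_{kj}P^i_l\big)=0,\qquad
\Gamma^i_{kl}=\tfrac12\sum_m g^{im}(\partial_kg_{lm}+\partial_lg_{km}-\partial_mg_{kl}).
\end{equation}
\end{defn}

After expansion every term of \eqref{Eqn::Parallel} has the form $f\,\partial_iw$. The equations $\nabla T=0$ for a $C^{0,\alpha}$ tensor $T$, and $\Lie_Xg=0$ for a $C^{0,\alpha}$ vector field $X$, are understood in the same way.

\begin{thm}[Local decomposition]\label{Thm::Local}
Let $g$ be a $C^{0,\alpha}$ metric of any signature, and let $\V$ be a nondegenerate $C^{0,\alpha}$ subbundle of rank $r$. The following are equivalent:
\begin{enumerate}
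\item $\V$ is parallel in the sense of distributions.
\item Every point has a neighborhood $U$ with a $C^{1,\alpha}$ diffeomorphism $(u,v):U\to U_1\times U_2\subseteq\R^r\times\R^{n-r}$ and $C^{0,\alpha}$ metrics $g_i$ on $U_i$, such that
\[
g=u^*g_1+v^*g_2,\qquad \V=\ker dv,\qquad \V^\perp=\ker du .
\]
\end{enumerate}
\end{thm}

\begin{thm}[Global decomposition]\label{Thm::Global}
In the setting of Theorem \ref{Thm::Local}, assume that $\V$ is parallel in the sense of distributions, that $M$ is connected and simply connected, and that $g$ is Riemannian with complete distance. Then there are $C^{1,\alpha}$ manifolds $M_1,M_2$ with complete $C^{0,\alpha}$ Riemannian metrics, and a $C^{1,\alpha}$ isometry $M_1\times M_2\to M$ that maps $TM_1$ onto $\V$.
\end{thm}

The same method integrates infinitesimal isometries, although they need not satisfy the Lipschitz or Osgood condition.

\begin{thm}[Killing fields]\label{Thm::Killing}
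Let $g$ be a $C^{0,\alpha}$ metric of any signature, and let $X$ be a $C^{0,\alpha}$ vector field with $\Lie_Xg=0$ in the sense of distributions. Then each point lies on exactly one maximal integral curve of $X$. The local flow $(t,p)\mapsto e^{tX}(p)$ is $C^{1,\alpha}$, and each $e^{tX}$ is an isometry.
\end{thm}

To state the classification we describe holonomy through coframes. A smooth coframe $\theta=(\theta^1,\dots,\theta^n)$ determines a unique $\so(n)$-valued $1$-form $\omega(\theta)$ with $d\theta=-\omega(\theta)\wedge\theta$. This is the Levi-Civita form of $\sum_i(\theta^i)^2$. Its coefficients are sums of terms $f\,\partial_iw$, so it is defined as a distribution when $\theta\in C^{0,\alpha}$.

\begin{defn}
Let $\hf\subseteq\so(n)$ be a Lie subalgebra. A $C^{0,\alpha}$ Riemannian metric \textbf{has holonomy in $\hf$ near $p$} if near $p$ it has a $C^{0,\alpha}$ orthonormal coframe $\theta$ for which $\omega(\theta)$ takes values in $\hf$.
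\end{defn}

Every distributionally parallel tensor gives such a reduction, by Lemma \ref{Lem::Tensor}.

\begin{thm}[Berger's classification]\label{Thm::Berger}
Let $g$ be a $C^{0,\alpha}$ Riemannian metric with holonomy in $\hf$ near $p$. Let $\R^n=V_1\oplus\dots\oplus V_s$ be an orthogonal decomposition into $\hf$-irreducible subspaces, and let $\hf_i\subseteq\so(V_i)$ be the image of $\hf$. Then in a $C^{1,\alpha}$ chart around $p$ the metric is a product $g_1\times\dots\times g_s$, where $g_i$ is a $C^{0,\alpha}$ metric with holonomy in $\hf_i$. For each $i$ one of the following holds:
\begin{enumerate}
\item $\hf_i=\so(V_i)$.
\item $\hf_i=\uf(V_i)$, for an orthogonal complex structure on $V_i$.
\item $g_i$ is real analytic. It is a product of factors each of which is locally symmetric or has holonomy $SU(k)$, $Sp(k)$, $Sp(k)Sp(1)$ $(k\ge2)$, $G_2$ or $Spin(7)$.
\end{enumerate}
\end{thm}

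\begin{remark}
No regularity can be gained in the first two cases. Any $C^{0,\alpha}$ Riemannian metric has holonomy in $\so(n)$. Any K\"ahler metric with a $C^{2,\alpha}$ potential has holonomy in $\uf(n/2)$, as one sees by smoothing the potential.
\end{remark}

The class $C^{1,\alpha}$ in Theorem \ref{Thm::Local} cannot be improved. The exponent $\frac12$ is sharp in the following sense. For $\alpha>\frac12$, the solutions of \eqref{Eqn::Parallel} are exactly the local uniform limits of smooth pairs $(g_k,P_k)$ that are bounded in $C^{0,\alpha}$ and satisfy $\nabla^{g_k}P_k\to0$ in distributions. For $\alpha=\frac12$ a piece of the hyperbolic plane is such a limit. See Section \ref{Sec::Sharp}.

\subsection{Historical remarks on holonomy in low regularity}

For smooth metrics the results above are due to de Rham \cite{deRham}, Wu \cite{Wu}, Berger \cite{Berger} and Simons \cite{Simons}; see \cite[Chapter 10]{Besse}. Parallel transport is defined for $C^1$ metrics, and the proof of Proposition \ref{Prop::Smooth} adapts to them. The recent work of M\"uller \cite{Muller} and G\"otzfried \cite{Gotzfried} on limits of holonomy groups concerns $C^2$ and $C^1$ metrics respectively.

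The Frobenius theorem was extended to Lipschitz subbundles by Simi\'c \cite{Simic} and Rampazzo \cite{Rampazzo}. Yao \cite{Yao} defined involutivity in the sense of distributions for $C^{0,\alpha}$ subbundles with $\alpha>\frac12$, and proved integrability for log-Lipschitz ones, with bi-H\"older charts. These theorems assume a modulus of continuity that forces uniqueness for ODEs, and a H\"older modulus does not. The closest precedent in our range of exponents is the Newlander--Nirenberg theorem of Hill and Taylor \cite{HillTaylor}, where the integrability equation is elliptic up to diffeomorphisms. Equation \eqref{Eqn::Parallel} is not of this kind, since the factors $g_1,g_2$ are arbitrary.

An isometry between $C^{0,\alpha}$ Riemannian metrics is known to be $C^{1,\alpha}$; see Calabi and Hartman \cite{CalabiHartman}, Lytchak and Yaman \cite{LytchakYaman}, and Taylor \cite{Taylor}. Those results start from a given isometry, whereas Theorems \ref{Thm::Local} and \ref{Thm::Killing} have to produce one. The splitting theorems of Gigli \cite{Gigli} for metric measure spaces, and of Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS} for $C^1$ spacetimes, use a lower Ricci bound. The theorem of Foertsch and Lytchak \cite{FoertschLytchak} concerns the uniqueness of product decompositions of metric spaces.

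As far as we know, it was open whether the theorems of de Rham, Wu and Berger hold for H\"older metrics without curvature assumptions, for any exponent below $1$.

\subsection{Overview of the proof}

We mollify $g$ and $\V$ at scale $\eps$. The individual terms in \eqref{Eqn::Parallel} then have size $\eps^{\alpha-1}$, but their sum has size $\eps^{2\alpha-1}$ and tends to zero in a H\"older norm (Proposition \ref{Prop::Approx}). This is a quasilinear form of Yao's estimate for vanishing products \cite[Theorem 1.15]{Yao}, and is related to the commutator estimate of Constantin, E and Titi \cite{CET}.

Next we must control the flows of the mollified vector fields. Gronwall's inequality only bounds their derivatives by $\exp(C\eps^{\alpha-1})$, which overwhelms any power of $\eps$. We use instead that these flows nearly preserve the metric transverse to $\V$. In indefinite signature this gives no pointwise bound, because the orthogonal group is not compact. However, the linearized isometry equation is elliptic in every signature. A Schauder estimate therefore allows us to double the time interval without losing control of the derivative. Repeating the doubling gives bounds independent of $\eps$ (Proposition \ref{Prop::Flow}).

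In the limit we obtain a Frobenius theorem for H\"older subbundles that carry an invariant transverse metric (Theorem \ref{Thm::Frob}). It implies Theorems \ref{Thm::Local}, \ref{Thm::Global} and \ref{Thm::Killing}. For Theorem \ref{Thm::Berger} we split off the irreducible factors. We then show that, outside the cases $\so$ and $\uf$, the holonomy condition is elliptic in harmonic coordinates.

\section{Smoothing of Distributional Solutions}

From now on we put
\[
\beta:=\alpha-\tfrac12\in(0,\tfrac12).
\]
We write $[f]_{\gamma,S}$ for the $\gamma$-H\"older seminorm on a set $S$, and $B_R$ for the open ball of radius $R$ about $0$. For $\varphi\in C_c^\infty(B_1)$ let $\varphi_\eps=\eps^{-n}\varphi(\cdot/\eps)$. We fix a mollifier $\rho\ge0$ in $C_c^\infty(B_1)$, and for other functions $u$ we write $u_\eps=u*\rho_\eps$.

\subsection{Products and quasilinear operators}\label{Sec::Prod}

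By Young's theorem \cite{Young}, if $\gamma>\frac12$ and $f,w\in C^{0,\gamma}([a,b])$, then the Riemann--Stieltjes integral $\int_a^bf\,dw$ exists and
\begin{equation}\label{Eqn::Young}
\Big|\int_a^bf\,dw-f(a)\big(w(b)-w(a)\big)\Big|\le C_\gamma[f]_\gamma[w]_\gamma(b-a)^{2\gamma}.
\end{equation}
Let $f,w\in C^{0,\alpha}(\Omega)$, with $\Omega\subseteq\R^n$ open, and let $\varphi$ be a test function. We define $\langle f\,\partial_iw,\varphi\rangle$ by taking $\int\varphi f\,dw$ along each line parallel to the $i$-th axis, and then integrating over the lines. This is the usual product when $w$ is smooth or $f$ is constant. By \eqref{Eqn::Young} it is continuous in $(f,w)$ for the $C^{0,\gamma}$ topology whenever $\frac12<\gamma\le\alpha$. In particular it agrees with the product defined by paraproducts.

A \textbf{quasilinear operator} is an expression
\[
\Nc(u)=\sum_{i=1}^nA^i(u)\,\partial_iu ,
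\]
where $u$ takes values in an open subset $\mathcal O$ of a Euclidean space and the $A^i$ are smooth matrix-valued functions on $\mathcal O$. The maps $(g,P)\mapsto\nabla^gP$, $(g,X)\mapsto\Lie_Xg$ and $\theta\mapsto\omega(\theta)$ are examples. In the first one $P$ may be any field of endomorphisms.

We write $u_k\Rightarrow u$ if the $u_k$ are smooth, converge to $u$ locally uniformly, and are locally bounded in $C^{0,\alpha}$. On a given compact set, $u_k$ need only be defined for large $k$. For example $u_\eps\Rightarrow u$ when $u\in C^{0,\alpha}$. Such sequences converge in $C^{0,\gamma}$ for each $\gamma<\alpha$, so
\begin{equation}\label{Eqn::Cont}
u_k\Rightarrow u\quad\text{implies}\quad\Nc(u_k)\to\Nc(u)\text{ in distributions}.
\end{equation}

\subsection{The defect of a mollified solution}

For solutions, the convergence in \eqref{Eqn::Cont} is much stronger. As noted above, the sup norm estimate in the next proposition is essentially \cite[Theorem 1.15]{Yao}. We give a direct proof because we also need a H\"older bound.

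\begin{prop}\label{Prop::Approx}
Let $u\in C^{0,\alpha}(\Omega;\mathcal O)$ satisfy $\Nc(u)=0$. For each compact $K\subset\Omega$ and all small $\eps$,
\[
\|\Nc(u_\eps)\|_{C^{0,\beta}(K)}\le C\eps^{\beta}.
\]
\end{prop}

\begin{proof}
Let $z$ range over a compact neighborhood of $K$. Let $f,w\in C^{0,\alpha}$ and $\varphi\in C_c^\infty(B_1)$. The function $(f-f(z))\varphi_\eps(z-\cdot)$ is supported in $B(z,\eps)$ and has $\alpha$-H\"older seminorm at most $C\eps^{-n}$. Apply \eqref{Eqn::Young} on each chord of this ball parallel to the $i$-th axis. The chords form a set of $(n-1)$-dimensional measure $C\eps^{n-1}$, so
\[
\big|\big\langle(f-f(z))\,\partial_iw,\ \varphi_\eps(z-\cdot)\big\rangle\big|\le C\eps^{2\alpha-1}.
\]
Take for $f$ the entries of $A^i(u)$ and for $w$ those of $u$. Since $\Nc(u)=0$, we get
\[
\sum_iA^i(u(z))\,(\partial_iu*\varphi_\eps)(z)=O(\eps^{2\alpha-1}).
\]
The choices $\varphi=\rho$ and $\varphi=\partial_k\rho$ give
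\[
\sum_iA^i(u)\,\partial_iu_\eps=O(\eps^{2\alpha-1}),\qquad \sum_iA^i(u)\,\partial_k\partial_iu_\eps=O(\eps^{2\alpha-2}).
\]
We also have $|u_\eps-u|\le C\eps^\alpha$, $|Du_\eps|\le C\eps^{\alpha-1}$ and $|D^2u_\eps|\le C\eps^{\alpha-2}$. Hence
\[
|\Nc(u_\eps)|\le C\eps^{2\alpha-1},\qquad |D(\Nc(u_\eps))|\le C\eps^{2\alpha-2}.
\]
Interpolation bounds the $C^{0,\beta}$ norm by $C\eps^{2\alpha-1-\beta}=C\eps^\beta$.
\end{proof}

It follows that distributional solutions can be manipulated like smooth ones.

\begin{cor}\label{Cor::Rules}
Let $u\in C^{0,\alpha}(\Omega;\mathcal O)$.
\begin{enumerate}
\item $\Nc(u)=0$ if and only if there are $u_k\Rightarrow u$ with $\Nc(u_k)\to0$ in distributions.
\item If $u=G(\tilde u)$ with $G$ smooth and $\tilde u\in C^{0,\alpha}$, then $\Nc(u)=\tilde\Nc(\tilde u)$. Here $\tilde\Nc$ is the quasilinear operator obtained from $\Nc\circ G$ by the chain rule.
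\item Let $\Nc'$ be the operator with coefficients $BA^i$, where $B$ is a smooth matrix-valued function on $\mathcal O$. If $\Nc(u)=0$, then $\Nc'(u)=0$.
\item Suppose that $u$ is a collection of tensor fields, and that $\Nc$ is tensor-valued and commutes with pullback by smooth diffeomorphisms. If $\Nc(u)=0$, then $\Nc(F^*u)=0$ for every $C^{1,\alpha}$ diffeomorphism $F$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from \eqref{Eqn::Cont} and Proposition \ref{Prop::Approx}. For (ii), apply \eqref{Eqn::Cont} to $G(\tilde u_\eps)\Rightarrow u$ and to $\tilde u_\eps\Rightarrow\tilde u$. For (iii), note that $B(u_\eps)\Nc(u_\eps)\to0$ locally uniformly.

For (iv), the mollifications $F_\eps$ are locally bounded in $C^{1,\alpha}$ and converge to $F$ in $C^1$ on compact sets. So they are local diffeomorphisms there for small $\eps$, and $F_\eps^*u_\eps\Rightarrow F^*u$. Moreover $\Nc(F_\eps^*u_\eps)=F_\eps^*\Nc(u_\eps)\to0$ locally uniformly. Now use (i).
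\end{proof}

By (iv), all the definitions in the introduction are invariant under $C^{1,\alpha}$ changes of coordinates.

\section{Flows That Preserve a H\"older Metric}

\subsection{Uniform estimates for smooth flows}

Fix an invertible symmetric $m\times m$ matrix $\eta$. For $0<\tau\le1$ and $S\subseteq\R^m$ put
\[
\|f\|_{\tau,S}:=\sup_S|f|+\tau^\beta[f]_{\beta,S}.
\]
We use the operator norm on matrices, so $\|\cdot\|_{\tau,S}$ is submultiplicative. Composition with an $L$-Lipschitz map, $L\ge1$, increases it by a factor of at most $L$.

The following inequality of Korn type does not depend on the signature of $\eta$.

\begin{lem}\label{Lem::Korn}
There is $C_0=C_0(\eta,\beta)$ such that for $0<\tau\le1$, $R>0$ and smooth $v:\bar B_{R+\tau}\to\R^m$,
\[
\|Dv\|_{\tau,B_R}\le C_0\Big(\|\eta Dv+Dv^T\eta\|_{\tau,B_{R+\tau}}+\tau^{-1}\sup_{B_{R+\tau}}|v|\Big).
\]
\end{lem}

\begin{proof}
Put $w=\eta v$ and $e=Dw+Dw^T=\eta Dv+Dv^T\eta$. Then
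\begin{equation}\label{Eqn::Korn}
2\partial_j\partial_kw_l=\partial_je_{kl}+\partial_ke_{jl}-\partial_le_{jk}.
\end{equation}
In particular $\Delta w_l$ is the divergence of a vector field whose components are linear combinations of the entries of $e$. For $y\in B_R$, apply the interior Schauder estimate \cite[Theorem 8.32]{GT}, rescaled to the balls $B(y,\tau/2)\subset B(y,\tau)$. It bounds $\|Dw\|_{\tau,B(y,\tau/2)}$ by the right-hand side. For pairs of points at distance at least $\tau/2$, the H\"older quotient is controlled by the sup norm.
\end{proof}

In the next proposition nothing is assumed about the size of the derivatives of the vector field.

\begin{prop}\label{Prop::Flow}
There is $\delta=\delta(\eta,\beta)\in(0,\frac12)$ with the following property. Let $b(t,y)\in\R^m$ and the symmetric matrix $h(t,y)$ be smooth on $[0,1]\times\bar B_4$. Put
\[
E:=\partial_th+b\cdot\partial_yh+h\,D_yb+(D_yb)^Th,
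\]
and assume that for all $t$
\[
\sup|b(t,\cdot)|\le\delta,\qquad\|h(t,\cdot)-\eta\|_{1,B_4}\le\delta,\qquad\|E(t,\cdot)\|_{1,B_4}\le\delta .
\]
Let $\phi_{s,t}$ be the flow of $\dot y=b(t,y)$ from time $s$ to time $t$. Then
\[
\|D\phi_{s,t}-I\|_{1,B_1}\le\tfrac12\qquad\text{for }0\le s\le t\le1.
\]
\end{prop}

\begin{proof}
We have $|\phi_{s,t}(y)-y|\le\delta(t-s)$, so the flow is defined on $\bar B_3$ and stays in $B_4$. For a matrix field $k$ write $\phi^*k=D\phi^T(k\circ\phi)D\phi$, and put $h_t=h(t,\cdot)$, $E_t=E(t,\cdot)$. Differentiation in $t$ shows that
\begin{equation}\label{Eqn::Pullback}
\phi_{s,t}^*h_t=h_s+\int_s^t\phi_{s,\sigma}^*E_\sigma\,d\sigma .
\end{equation}
For $0<\tau\le1$ define
\[
N(\tau):=\sup_{0\le t-s\le\tau}\|D\phi_{s,t}-I\|_{\tau,B_{3-2\tau}}.
\]
Since $b$ is smooth, $N(\tau)\to0$ as $\tau\to0$. We claim that there is $C_1=C_1(\eta,\beta)\ge1$ such that, for $\tau\le\frac12$ and $\kappa\le1$,
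\begin{equation}\label{Eqn::Double}
N(\tau)\le\kappa\quad\text{implies}\quad N(2\tau)\le C_1(\kappa^2+\delta).
\end{equation}
Granting this, take $\kappa=1/(2C_1)$ and $\delta=\kappa/(2C_1)$. Then $N(\tau)\le\kappa$ implies $N(2\tau)\le\kappa$. Starting from $\tau=2^{-j}$ with $j$ large, we reach $N(1)\le\kappa\le\frac12$, which is the assertion.

To prove \eqref{Eqn::Double}, put $S=B_{3-3\tau}$ and let $s\le\sigma\le s+2\tau$. Write $\phi_{s,\sigma}=\phi_{s',\sigma}\circ\phi_{s,s'}$ with $s'=(s+\sigma)/2$. The map $\phi_{s,s'}$ is $2$-Lipschitz on $S$ and sends $S$ into $B_{3-2\tau}$. By the chain rule,
\begin{equation}\label{Eqn::Crude}
\|D\phi_{s,\sigma}-I\|_{\tau,S}\le2\kappa+\kappa+2\kappa^2\le5\kappa .
\end{equation}
In particular $\|D\phi_{s,\sigma}\|_{\tau,S}\le6$. Hence $\|\phi_{s,\sigma}^*k\|_{\tau,S}\le6^3\|k\|_{1,B_4}$ for every matrix field $k$.

Now let $0\le t-s\le2\tau$ and $v=\phi_{s,t}-\id$. We rewrite \eqref{Eqn::Pullback} as
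\[
\eta Dv+Dv^T\eta=-Dv^T\eta Dv-\phi_{s,t}^*(h_t-\eta)+(h_s-\eta)+\int_s^t\phi_{s,\sigma}^*E_\sigma\,d\sigma .
\]
By \eqref{Eqn::Crude} the right-hand side has $\|\cdot\|_{\tau,S}$ norm at most $C(\kappa^2+\delta)$. Also $|v|\le2\delta\tau$. Lemma \ref{Lem::Korn} with $R=3-4\tau$ gives
\[
\|Dv\|_{2\tau,B_{3-4\tau}}\le2\|Dv\|_{\tau,B_{3-4\tau}}\le C_1(\kappa^2+\delta).\qedhere
\]
\end{proof}

\subsection{Regularity of isometries}

For Riemannian metrics the next lemma is contained in \cite{CalabiHartman,LytchakYaman,Taylor}. We need it in every signature.

\begin{lem}\label{Lem::Isom}
Let $g,g'$ be $C^{0,\alpha}$ metrics on open subsets of $\R^n$. If $F\in C^{1,\gamma}$ for some $\gamma>0$ and $F^*g'=g$, then $F\in C^{1,\alpha}$.
\end{lem}

\begin{proof}
Assume $\gamma<\alpha$ and put $\gamma'=\min(2\gamma,\alpha)$. It suffices to show $F\in C^{1,\gamma'}$ and to repeat the argument finitely many times.

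Let $z$ range over a compact set. The matrix $L=DF(z)$ is invertible. Put $v(x)=L^{-1}(F(x)-F(z))-(x-z)$, so that $|Dv(x)|\le C|x-z|^\gamma$. We have
\[
g(x)=(I+Dv)^T\,L^Tg'(F(x))L\,(I+Dv).
\]
Both $g(x)$ and $L^Tg'(F(x))L$ equal $g(z)+O(|x-z|^\alpha)$. Therefore
\[
g(z)Dv+Dv^Tg(z)=O(|x-z|^{\gamma'}).
\]
Identity \eqref{Eqn::Korn} holds in distributions, and we apply it with $\eta=g(z)$. It yields $|(D^2F*\varphi_\eps)(z)|\le C_\varphi\eps^{\gamma'-1}$ for every $\varphi\in C_c^\infty(B_1)$.

Put $f=DF$. The choice $\varphi=\rho$ gives $|Df_\eps|\le C\eps^{\gamma'-1}$. Since $\partial_\eps f_\eps=-\sum_i\partial_if*(x^i\rho)_\eps$, the choices $\varphi=x^i\rho$ give $|f-f_\eps|\le C\eps^{\gamma'}$. Taking $\eps=|z-z'|$ we obtain $|f(z)-f(z')|\le C|z-z'|^{\gamma'}$.
\end{proof}

\subsection{A Frobenius theorem with a transverse metric}

Let $(x,y)$ be the coordinates of $\R^r\times\R^m$. Given $\R^m$-valued functions $b_1,\dots,b_r$ and a symmetric matrix field $h$, put $X_j=\partial_{x^j}+b_j\cdot\partial_y$ and
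\begin{equation}\label{Eqn::KE}
K_{ij}:=X_ib_j-X_jb_i,\qquad E_j:=X_jh+h\,D_yb_j+(D_yb_j)^Th .
\end{equation}
These are quasilinear operators in $(b,h)$. The equations $K_{ij}=0$ say that the $X_j$ commute. The equations $E_j=0$ say that they preserve the transverse metric $h$.

\begin{thm}\label{Thm::Frob}
Let $b_1,\dots,b_r$ and $h$ be $C^{0,\alpha}$ near $0$, with $h(0)$ invertible. Assume that all $K_{ij}$ and $E_j$ vanish in the sense of distributions. Then there is a $C^{1,\alpha}$ diffeomorphism $\Psi(x,y)=(x,\Phi(x,y))$ between neighborhoods of $0$ such that
\begin{equation}\label{Eqn::Frob}
\Phi(0,y)=y,\qquad\partial_{x^j}\Phi=b_j\circ\Psi,\qquad(D_y\Phi)^T(h\circ\Psi)\,D_y\Phi=h(0,y).
\end{equation}
\end{thm}

\begin{proof}
Put $\eta=h(0)$. The hypothesis and the conclusion are invariant under shears $(x,y)\mapsto(x,y+Lx)$ and under dilations. A shear makes $b_j(0)=0$. After a dilation, the data are defined on $\bar B_2\times\bar B_5$, and $b_j$ and $h-\eta$ are as small as we wish in $C^{0,\alpha}$ on this set.

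Let $b_j^\eps,h^\eps$ be the mollifications, and let $K^\eps_{ij},E^\eps_j$ be the expressions \eqref{Eqn::KE} formed from them. By Proposition \ref{Prop::Approx}, $K_{ij}^\eps$ and $E_j^\eps$ tend to $0$ in $C^{0,\beta}(\bar B_1\times\bar B_4)$. For $x\in B_1$ consider
\[
b(t,y)=\sum_ix^ib_i^\eps(tx,y),\qquad h(t,y)=h^\eps(tx,y).
\]
The corresponding defect is $E(t,y)=\sum_ix^iE_i^\eps(tx,y)$. So Proposition \ref{Prop::Flow} applies for all small $\eps$, uniformly in $x$. Let $\phi_{s,t}$ be the flow and put $\Phi^\eps(x,y)=\phi_{0,1}(y)$ on $B_1\times B_{1/2}$. Then $\Phi^\eps(0,y)=y$ and
\begin{equation}\label{Eqn::Dy}
\|D_y\Phi^\eps(x,\cdot)-I\|_{1,B_{1/2}}\le\tfrac12 .
\end{equation}

We next compute the derivatives in $x$. The trajectory $y(t)=\phi_{0,t}(y)$ stays in $B_1$ and depends smoothly on $x$. Put $Z_j(t)=\partial_{x^j}y(t)-t\,b_j^\eps(tx,y(t))$. Differentiating the ODE gives
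\[
\dot Z_j=D_yb(t,y(t))\,Z_j-t\sum_ix^iK^\eps_{ij}(tx,y(t)),\qquad Z_j(0)=0 .
\]
By Duhamel's formula,
\begin{equation}\label{Eqn::Dx}
\partial_{x^j}\Phi^\eps-b_j^\eps(x,\Phi^\eps)=Z_j(1)=-\int_0^1t\,D\phi_{t,1}(y(t))\sum_ix^iK_{ij}^\eps(tx,y(t))\,dt .
\end{equation}
Since $|D\phi_{t,1}|\le\frac32$ on $B_1$, the right-hand side tends to $0$ uniformly.

Thus the $\Phi^\eps$ are uniformly Lipschitz. The function $\Phi^\eps(x,\cdot)-\Phi^\eps(x',\cdot)$ is then $O(|x-x'|)$ in the sup norm, and it is bounded in $C^{1,\beta}$ by \eqref{Eqn::Dy}. Interpolation shows that $D_y\Phi^\eps$ is bounded in $C^{0,\gamma}$ jointly in $(x,y)$, with $\gamma=\beta/(1+\beta)$. Along a subsequence, $\Phi^\eps$ and $D_y\Phi^\eps$ converge uniformly. By \eqref{Eqn::Dx} so does $D_x\Phi^\eps$. The limit $\Phi$ is $C^{1,\gamma}$, and \eqref{Eqn::Frob} follows from \eqref{Eqn::Dx} and \eqref{Eqn::Pullback}. By \eqref{Eqn::Dy}, $\Psi$ is a diffeomorphism near $0$.

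Finally put $\vartheta=dy-\sum_jb_j\,dx^j$. Then $\Psi^*\vartheta=D_y\Phi\,dy$, so
\[
\Psi^*\big(|dx|^2+h(\vartheta,\vartheta)\big)=|dx|^2+h(0,y)(dy,dy).
\]
Both metrics in this identity are $C^{0,\alpha}$. Lemma \ref{Lem::Isom} gives $\Psi\in C^{1,\alpha}$.
\end{proof}

\section{Proofs of Theorems \ref{Thm::Local}, \ref{Thm::Global} and \ref{Thm::Killing}}

\begin{proof}[Proof of Theorem \ref{Thm::Local}]
(ii)$\Rightarrow$(i). In the chart $(u,v)$ the projection $P$ is constant. It is parallel for the smooth product metrics obtained by mollifying $g_1$ and $g_2$ separately. Now use parts (i) and (iv) of Corollary \ref{Cor::Rules}.

\smallskip
(i)$\Rightarrow$(ii). Choose coordinates $(x,y)\in\R^r\times\R^{n-r}$ centered at the given point, so that $\V$ is spanned near $0$ by vector fields $X_j=\partial_{x^j}+b_j\cdot\partial_y$ with $b_j\in C^{0,\alpha}$. Put
\[
Q=I-P,\qquad H=g(Q\,\cdot\,,Q\,\cdot\,),\qquad h_{kl}=H(\partial_{y^k},\partial_{y^l}).
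\]
The map $Q$ sends the span of the $\partial_{y^k}$ isomorphically onto $\V^\perp$, so $h$ is invertible. The values of $P$ and $h$ are smooth functions of the values of $(g,b)$.

Suppose for the moment that $g$ and $b$ are smooth and otherwise arbitrary. For a section $X$ of $\V$, differentiating $X=PX$ gives $Q\nabla_YX=(\nabla_YP)X$. Consequently
\begin{align*}
Q[X_i,X_j]&=(\nabla_{X_i}P)X_j-(\nabla_{X_j}P)X_i,\\
(\Lie_{X_j}H)(Y,Z)&=-g((\nabla_{X_j}P)Y,Z)+g((\nabla_YP)X_j,Z)+g(Y,(\nabla_ZP)X_j).
\end{align*}
Moreover $[X_i,X_j]=K_{ij}\cdot\partial_y$ and $(\Lie_{X_j}H)(\partial_{y^k},\partial_{y^l})=(E_j)_{kl}$. So the entries of $K_{ij}$ and $E_j$ are linear combinations of those of $\nabla P$, with coefficients that are smooth functions of $(g,b)$.

For the given H\"older data, parts (ii) and (iii) of Corollary \ref{Cor::Rules} now show that $K_{ij}=0$ and $E_j=0$ in the sense of distributions. Let $\Psi$ be given by Theorem \ref{Thm::Frob}. Let $v$ be the $y$-component of $\Psi^{-1}$, which is $C^{1,\alpha}$, and put $g_2=h(0,\cdot)$. Since $\Psi_*\partial_{x^j}=X_j$, we have $\ker dv=\V$. The tensors $v^*g_2$ and $H$ both have kernel $\V$, and by \eqref{Eqn::Frob} they agree on the vectors $\partial_{y^k}$. Hence $v^*g_2=H$.

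The subbundle $\V^\perp$ is parallel too. The same argument gives a $C^{1,\alpha}$ submersion $u$ and a $C^{0,\alpha}$ metric $g_1$ with $\ker du=\V^\perp$ and $u^*g_1=g(P\,\cdot\,,P\,\cdot\,)$. As $\V\cap\V^\perp=0$, the map $(u,v)$ is a local diffeomorphism. Adding the two identities gives $g=u^*g_1+v^*g_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Killing}]
In a chart centered at $p$, apply Theorem \ref{Thm::Frob} with $r=1$, $b_1(x,y)=X(y)$ and $h(x,y)=g(y)$. Here $K_{11}=0$ and $E_1=\Lie_Xg=0$. The curves $t\mapsto\Phi(t,y)$ are integral curves of $X$, and the maps $\Phi(t,\cdot)$ are isometries.

If $c$ is any integral curve with $c(0)=p$, then $t\mapsto\Psi^{-1}(t,c(t))$ has velocity $\partial_x$. So $c(t)=\Phi(t,0)$ for small $t$. This proves uniqueness. The statements for all times in the domain of the flow follow by composition.
\end{proof}

Once the local theorem is known, the global one follows from the classical construction of rectangles; compare \cite{BlumenthalHebda}. We check that it needs no further regularity.

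\begin{proof}[Proof of Theorem \ref{Thm::Global}]
Call a chart as in Theorem \ref{Thm::Local} (ii), with $U_1$ and $U_2$ connected, a \emph{box}. A transition map between boxes preserves $\V$ and $\V^\perp$. So it locally has the form $(u,v)\mapsto(\sigma_1(u),\sigma_2(v))$, where $\sigma_1,\sigma_2$ are $C^{1,\alpha}$ isometries. In particular $\V$ and $\V^\perp$ are tangent to foliations. Let $L_1,L_2$ be their leaves through a point $p$. These are complete: a Cauchy sequence in a leaf converges in $M$, and its tail lies in a single plaque of a box around the limit. The universal covers $M_1,M_2$ of $L_1,L_2$ are therefore complete as well.

Let $c_i:[0,1]\to L_i$ be $\ell$-Lipschitz paths starting at $p$. A \emph{rectangle} on $(c_1,c_2)$ is a continuous map $R:[0,1]^2\to M$ with $R(s,0)=c_1(s)$ and $R(0,t)=c_2(t)$, such that the curves $R(\cdot,t)$ and $R(s,\cdot)$ run in leaves of $\V$ and $\V^\perp$ respectively. On a small square mapped into a box, a rectangle has the form $(u(s),v(t))$. It is thus determined there by its bottom and left edges. Subdividing $[0,1]^2$, we see that there is at most one rectangle.

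To construct it, note that closed balls of $M$ are compact \cite[Theorem 2.5.28]{BBI}. So there is $\varrho>0$ such that every ball of radius $\varrho$ centered in $\bar B(p,2\ell)$ lies in a box. Divide $[0,1]^2$ into squares of side less than $\varrho/(2\ell)$, and fill them row by row using the formula $(u(s),v(t))$. Each box is a Riemannian product, so opposite edges of a square have the same speed. Hence all edges are $\ell$-Lipschitz, all corners lie in $\bar B(p,2\ell)$, and the construction can be completed.

If Lipschitz paths $c_i'$ in $L_i$ from $p$ are uniformly close to the $c_i$, their rectangle $R'$ can be built in the same boxes. In the last box,
\[
R'(1,1)=\big(\sigma_1(c_1'(1)),\sigma_2(c_2'(1))\big).
\]
Here $\sigma_1$ and $\sigma_2$ are fixed local isometries, obtained by composing transition maps along the last column and the top row. It follows that $R(1,1)$ depends only on the homotopy classes of $c_1,c_2$ with fixed endpoints. It also follows that the resulting map $f:M_1\times M_2\to M$ is a $C^{1,\alpha}$ local isometry taking $TM_1$ to $\V$.

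Since $M_1\times M_2$ is complete and $f$ preserves length, Lipschitz paths in $M$ lift through $f$. So $f$ is onto, and lifting the radii of coordinate balls shows that it is a covering map. As $M$ is simply connected, $f$ is bijective.
\end{proof}

\section{Reductions of Holonomy}

In this section all metrics are Riemannian. Given $\hf$, let $\pi$ be the orthogonal projection of $\so(n)$ onto the orthogonal complement of $\hf$. The holonomy condition is the quasilinear equation $\pi\omega(\theta)=0$.

\subsection{Parallel tensors and an algebraic lemma}

\begin{lem}\label{Lem::Tensor}
Let $g$ and a tensor $T$ be $C^{0,\alpha}$, with $\nabla T=0$ in the sense of distributions. Near any point $p$, the metric has holonomy in the Lie algebra of the stabilizer of $T_p$ in $O(T_pM)$.
\end{lem}

\begin{proof}
Take a $C^{0,\alpha}$ orthonormal coframe $\theta$ on a ball around $p$, and let $t$ be the array of components of $T$. By Corollary \ref{Cor::Rules}, $dt+\omega(\theta)\cdot t=0$. Let $q$ be an $O(n)$-invariant polynomial. For smooth data we have $d(q\circ t)=dq_t(dt+\omega(\theta)\cdot t)$. So $q\circ t$ is constant, by the same corollary.

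Invariant polynomials separate the orbits of a compact group, so $t$ takes values in the orbit of $t(p)$. Using a smooth local section of the orbit map, we rotate $\theta$ by a $C^{0,\alpha}$ map so that $t$ becomes constant near $p$. The equation then reads $\omega(\theta)\cdot t(p)=0$.
\end{proof}

We identify $\so(n)$ with $\Lambda^2\R^n$ by $x\wedge y=yx^T-xy^T$. The elements of rank two are the nonzero elements $x\wedge y$. The next lemma is surely classical, and we include a proof for completeness.

\begin{lem}\label{Lem::Alg}
Suppose $\hf\subseteq\so(n)$ acts irreducibly and contains an element of rank two. Then $\hf=\so(n)$, or $\hf=\uf(n/2)$ for an orthogonal complex structure.
\end{lem}

\begin{proof}
Let $U$ be a subspace of maximal dimension with $\Lambda^2U\subseteq\hf$. Then $\dim U\ge2$, and we may assume $U\ne\R^n$. Decomposing $\hf$ under the action of $\Lambda^2U$, we get
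\[
\hf=\Lambda^2U\oplus\mathfrak p\oplus\mathfrak k,\qquad\mathfrak p\subseteq U\wedge U^\perp,\quad\mathfrak k\subseteq\Lambda^2U^\perp .
\]
Irreducibility gives $\mathfrak p\ne0$. By maximality, $\mathfrak p$ contains no subspace $U\wedge z$ with $z\neq0$. If $\dim U\ge3$, then $U$ is an absolutely irreducible $\Lambda^2U$-module. In that case $\mathfrak p=U\wedge Z$ for a subspace $Z\neq0$, a contradiction. So $U$ is a plane; let $e_1,e_2$ be an orthonormal basis.

If $e_1\wedge z+e_2\wedge z'\in\mathfrak p$, then its bracket with $e_1\wedge e_2$, namely $e_2\wedge z-e_1\wedge z'$, is in $\mathfrak p$ too. In particular $z=0$ forces $z'=0$, by maximality. Hence
\[
\mathfrak p=\{p_z:=e_1\wedge z+e_2\wedge Jz\ :\ z\in Z\}
\]
for a subspace $Z\subseteq U^\perp$ and a linear map $J:Z\to Z$ with $J^2=-I$.

Since $[\mathfrak k,\mathfrak p]\subseteq\mathfrak p$, the algebra $\mathfrak k$ preserves $Z$ and commutes with $J$. So $U\oplus Z$ is $\hf$-invariant, and $Z=U^\perp$. The $\mathfrak k$-component of $[p_z,p_{Jz}]$ is $2z\wedge Jz$. Thus $z\wedge Jz\in\mathfrak k$, and $J$ commutes with the rotations of the plane spanned by $z$ and $Jz$. This forces $|Jz|=|z|$.

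Extend $J$ to an orthogonal complex structure on $\R^n$ by $Je_1=e_2$. All three summands of $\hf$ commute with $J$. The elements $z\wedge Jz$ span $\uf(U^\perp)$. Therefore $\hf=\uf(n/2)$.
\end{proof}

\subsection{Analyticity when there are no elements of rank two}

We use harmonic coordinates, following DeTurck and Kazdan \cite{DeTurckKazdan}. Since no curvature tensor is available, we work with the first order equation.

\begin{prop}\label{Prop::Analytic}
Suppose that $\hf$ contains no element of rank two, and that the $C^{0,\alpha}$ metric $g$ has holonomy in $\hf$ near $p$. Then in a $C^{1,\alpha}$ chart around $p$, the metric has a real analytic orthonormal coframe $\theta$ with $\pi\omega(\theta)=0$.
\end{prop}

\begin{proof}
A $C^{0,\alpha}$ Riemannian metric has $C^{1,\alpha}$ harmonic coordinates near every point \cite{Taylor}. In these coordinates
\begin{equation}\label{Eqn::Harm}
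\sum_i\partial_i\big(\sqrt{\det g}\,g^{ij}\big)=0,\qquad1\le j\le n.
\end{equation}
The equation $\pi\omega(\theta)=0$ persists by Corollary \ref{Cor::Rules} (iv). After an affine change of coordinates, $p=0$ and $\theta=dx$ at $0$.

Let $\mathfrak m$ be the orthogonal complement of $\hf$ in the space of all $n\times n$ matrices. By the inverse function theorem, $\theta=e^\kappa(I+\mu)\,dx$ near $0$, with $C^{0,\alpha}$ maps $\kappa$ into $\hf$ and $\mu$ into $\mathfrak m$ that vanish at $0$. For smooth data,
\[
\pi\omega(e^{-\kappa}\theta)=e^{-\kappa}\big(\pi\omega(\theta)\big)e^\kappa .
\]
By Corollary \ref{Cor::Rules} we may therefore assume $\theta=(I+\mu)\,dx$. The equations $\pi\omega(\theta)=0$ and \eqref{Eqn::Harm} together form a system
\[
\Nc(\mu)=\sum_iA^i(\mu)\,\partial_i\mu=0
\]
with real analytic coefficients.

We claim that $\sum_i\xi_iA^i(0)$ is injective on $\mathfrak m$ for every $\xi\in\R^n\setminus\{0\}$. Write an element of the kernel as $s+a$, with $s$ symmetric and $a$ skew-symmetric and orthogonal to $\hf$. The linearization of the connection form at $\mu=0$ is
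\[
\omega_{ij}(\partial_k)=-\partial_ka_{ij}+\partial_js_{ik}-\partial_is_{jk}.
\]
So the two parts of the system give
\begin{equation}\label{Eqn::Symbol}
-\langle\xi,w\rangle\,a+\xi\wedge sw\in\hf\quad\text{for all }w\in\R^n,\qquad\qquad(\tr s)\,\xi-2s\xi=0 .
\end{equation}
For $w\perp\xi$ we get $\xi\wedge sw\in\hf$, and hence $\xi\wedge sw=0$ by hypothesis. So the bilinear form $s$ vanishes on $\xi^\perp$, which means that $s=z\xi^T+\xi z^T$ for some $z\in\R^n$. The second equation in \eqref{Eqn::Symbol} becomes $-2|\xi|^2z=0$. Thus $s=0$. Taking $w=\xi$ gives $a\in\hf$, so $a=0$. This proves the claim.

The mollifications of $\mu$ satisfy
\[
\sum_{i,j}\partial_j\big(A^j(0)^TA^i(\mu_\eps)\,\partial_i\mu_\eps\big)=\sum_j\partial_j\big(A^j(0)^T\Nc(\mu_\eps)\big).
\]
By the claim, this system satisfies the Legendre--Hadamard condition on a small ball $B$ around $0$, uniformly for small $\eps$. Its coefficients are bounded in $C^{0,\alpha}$. The interior Schauder estimate for systems in divergence form \cite[Chapters 4 and 5]{GM} gives, on a smaller ball $B'$,
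\[
\|\mu_\eps\|_{C^{1,\beta}(B')}\le C\big(\|\mu_\eps\|_{C^0(B)}+\|\Nc(\mu_\eps)\|_{C^{0,\beta}(B)}\big).
\]
The right-hand side is bounded, by Proposition \ref{Prop::Approx}. Hence $\mu\in C^{1,\beta}$, and it solves the elliptic system $\sum_{i,j}\partial_j(A^j(0)^TA^i(\mu)\partial_i\mu)=0$. Iterating the Schauder estimates shows that $\mu$ is smooth. Smooth solutions of analytic elliptic systems are real analytic \cite{Morrey}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm::Berger}}

\begin{proof}
Let $\theta=\Theta\,dx$ be a coframe with $\pi\omega(\theta)=0$. We first split off $V_1$, assuming $s>1$. Let $\Pi$ be the orthogonal projection of $\R^n$ onto $V_1$, and put $P=\Theta^{-1}\Pi\Theta$. Since $\Pi$ commutes with $\hf$, for smooth coframes we have
\[
\nabla P=\Theta^{-1}[\omega(\theta),\Pi]\,\Theta=\Theta^{-1}[\pi\omega(\theta),\Pi]\,\Theta .
\]
By Corollary \ref{Cor::Rules}, the image $\V$ of $P$ is parallel in the sense of distributions. Theorem \ref{Thm::Local} provides a product chart $(u,v)$, which we center at $p$.

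Let $\theta'$ and $\theta''$ be the components of $\theta$ in $V_1$ and $V_1^\perp$. They annihilate $\V^\perp$ and $\V$ respectively, so $\theta'=A(u,v)\,du$ and $\theta''=B(u,v)\,dv$. Mollifying $A$ and $B$ gives smooth coframes $\theta_\eps$ of the same form. By Corollary \ref{Cor::Rules} (iv) and Proposition \ref{Prop::Approx}, $\pi\omega(\theta_\eps)\to0$ uniformly near $p$.

On the slice $\{v=0\}$ the form $\theta''_\eps$ pulls back to zero. So the structure equation restricts to $d\theta_\eps'=-\omega'_\eps\wedge\theta'_\eps$, where $\omega'_\eps$ is the $\so(V_1)$-block of $\omega(\theta_\eps)$. Hence $\omega'_\eps$ restricts to the Levi-Civita form of $\theta'_\eps$ on the slice. Its distance from $\hf_1$ tends to $0$ uniformly. By Corollary \ref{Cor::Rules} (i), the first factor has holonomy in $\hf_1$. In the same way the second factor has holonomy in the image of $\hf$ in $\so(V_1^\perp)$. Induction on $s$ gives the product decomposition.

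Suppose that $\hf_i$ is in neither of the cases (i) and (ii). By Lemma \ref{Lem::Alg} it has no element of rank two. By Proposition \ref{Prop::Analytic}, after a $C^{1,\alpha}$ change of the coordinates on that factor, $g_i$ is real analytic and its ordinary holonomy algebra on a small ball lies in $\hf_i$.

The classical theorems now apply \cite{deRham,Berger,Simons}; see \cite[Chapter 10]{Besse}. Locally $g_i$ is a product of a flat factor and irreducible factors, and its holonomy algebra is the direct sum of theirs. Each irreducible factor is locally symmetric or has holonomy $SO(k)$, $U(k)$, $SU(k)$, $Sp(k)$, $Sp(k)Sp(1)$, $G_2$ or $Spin(7)$. The first two groups are excluded, because their Lie algebras contain elements of rank two.
\end{proof}

\section{Further Remarks}

\subsection{Sharpness of the chart and of the exponent}\label{Sec::Sharp}

Pull back the Euclidean plane and its horizontal line field by $F(x,y)=(x,y+|x|^{1+\alpha})$. We obtain a $C^{0,\alpha}$ metric with a parallel line field $\V$, spanned by $\partial_x-(1+\alpha)|x|^\alpha\operatorname{sgn}(x)\,\partial_y$. This line field is not $C^{0,\gamma}$ near $0$ for any $\gamma>\alpha$. Since $\V=\ker dv$ in every product chart, no such chart is $C^{1,\gamma}$.

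By Corollary \ref{Cor::Rules} (i), Theorem \ref{Thm::Local} can be stated using smooth approximations alone. That formulation makes sense for every exponent, and it is false at $\frac12$ and below.

\begin{prop}\label{Prop::Sharp}
Let $g=dx^2+e^{2x}dy^2$ on $(-1,1)^2$. There are smooth Riemannian metrics $g_k$, and $g_k$-orthogonal projections $P_k$ of rank one, such that:
\begin{enumerate}
\item $(g_k,P_k)$ is bounded in $C^{0,1/2}$ and converges uniformly to a smooth pair $(g,P)$.
\item $\nabla^{g_k}P_k\to0$ in the sense of distributions.
\end{enumerate}
The metric $g$ has curvature $-1$, so it is nowhere a local product.
\end{prop}

\begin{proof}
Consider a metric $A(x)^2dx^2+B(x)^2dy^2$ with orthonormal frame $e_1=A^{-1}\partial_x$, $e_2=B^{-1}\partial_y$. Let $P$ be the orthogonal projection onto the line through $e_1+e_2$. We have $\nabla e_1=\frac{B'}A\,dy\otimes e_2$ and $\nabla e_2=-\frac{B'}A\,dy\otimes e_1$. It follows that
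\[
\nabla P=\frac{B'}{A}\,dy\otimes(\partial_y\otimes dy-\partial_x\otimes dx).
\]
For large $k$ take
\[
B_k=e^x+k^{-1/2}\sin kx,\qquad A_k^{-1}=1-2k^{-1/2}e^x\cos kx .
\]
Then (i) holds. Moreover
\[
B_k'/A_k=k^{1/2}\cos kx-e^x\cos2kx-2k^{-1/2}e^{2x}\cos kx,
\]
which tends to $0$ in distributions.
\end{proof}

The constant sequence $(g,P)$ has the same limit, and $\nabla^gP\ne0$. So for $\alpha\le\frac12$ there is no way to define $\nabla^gP$ for $C^{0,\alpha}$ data that retains the continuity property \eqref{Eqn::Cont}. This does not rule out splitting theorems for rougher metrics under a different notion of parallelism.

\subsection{A problem for degenerate subbundles}

Our proof needs an invariant nondegenerate metric on $TM/\V$. A degenerate parallel subbundle need not have one. This is why Theorem \ref{Thm::Berger} is limited to Riemannian metrics, and it leaves the following question.

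\begin{prob}
Let $g$ be a $C^{0,\alpha}$ metric of indefinite signature, with $\alpha>\frac12$. Let $\V$ be a degenerate $C^{0,\alpha}$ subbundle such that $\nabla X$ takes values in $\V$, in the sense of distributions, for every $C^{0,\alpha}$ section $X$ of $\V$. Is $\V$ tangent to a $C^1$ foliation?
\end{prob}

\end{document}
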